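\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\upshape(\alph*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\title{Permanental dominance along block systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Lieb's permanental dominance conjecture, for every character, for the
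permutation groups built from three kinds of primitive pieces: those of degree
at most three, those of large degree other than $A_m$ and $S_m$, and arbitrary
ones of degree $m$ acting on blocks of size at least $m^3$. This includes every
solvable group with no block of size between $4$ and $100$. The proof applies
the conjecture for a smaller group after changing the inner product on each
block. The full conjecture remains open.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

We compare the permanent with the matrix function of a permutation group, one
system of blocks at a time.

\subsection{The question}

For a character $\chi$ of a group $H\le S_n$ and an $n\times n$ matrix $A$, put
\[
d^H_\chi(A)=\frac1{\chi(1)}\sum_{\sigma\in H}\chi(\sigma)
\prod_{i=1}^n a_{i,\sigma(i)} .
\]
Call $\chi$ \emph{dominated} if $d^H_\chi(A)\le\per A$ for every Hermitian
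positive semidefinite $A$, and call $H$ dominated if all its characters are.
In 1966 Lieb conjectured that every $H$ is dominated \cite{Lieb}.

A \emph{block} of $H$ is a nonempty subset of an orbit whose translates are
pairwise equal or disjoint. Points and orbits count as blocks. A \emph{tower}
of an orbit $\Omega$ is a maximal chain of blocks
$\Gamma_0\subset\dots\subset\Gamma_t=\Omega$, so that $\Gamma_0$ is a point.
Its $i$th \emph{level} is the triple $(K,m,k)$, where $k=|\Gamma_{i-1}|$,
$mk=|\Gamma_i|$, and $K\le S_m$ is the primitive group which the stabilizer of
$\Gamma_i$ induces on the $m$ translates of $\Gamma_{i-1}$ inside $\Gamma_i$.
As usual, $A_m$ and $S_m$ in degree $m$ are called \emph{giants}.

\begin{theorem}\label{thm:main}
There is an absolute constant $m_0$ with the following property. Suppose that
every orbit of $H$ has a tower in which each level $(K,m,k)$ satisfies one of
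these conditions:
\begin{enumerate}
\item $m\le3$;
\item $m\ge m_0$ and $K$ is not a giant;
\item $k\ge m^3$.
\end{enumerate}
Then $H$ is dominated.
\end{theorem}

Nothing is assumed about how the actions on different blocks or orbits are tied
together. The number of levels and the rank of $A$ are also unrestricted.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item A solvable permutation group with no block of size in $[4,100]$ is
dominated.
\item For every $e\ge5$ there is $c(e)$ such that a permutation group with no
section $A_e$ and no block of size in $[4,c(e)]$ is dominated.
\item Let $H$ be a counterexample to Lieb's conjecture of least order. Then
each orbit with at least $m_0^4$ points splits into $m$ blocks of size less
than $m^3$, for some $m$, on which $H$ acts as a giant.
\end{enumerate}
\end{corollary}

Giants on the lowest level can be added by using recent theorems of Zhang
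\cite{Zhang} and Sra \cite{Sra}.

\begin{theorem}\label{thm:giants}
In Theorem~\ref{thm:main}, allow also the levels satisfying
\begin{enumerate}[start=4]
\item $k=1$, $m\ge5$ and $K$ is a giant.
\end{enumerate}
Then every linear character of $H$ is dominated. All of $H$ is dominated
provided that, for each degree $m$ occurring in {\upshape(d)}, the irreducible
characters of $A_m$ which do not extend to $S_m$ are dominated.
\end{theorem}

These results do not settle the whole conjecture. Section~\ref{sec:left} lists
the levels that are left.

\subsection{How does the character drop out?}

Let $H$ permute some blocks, with kernel $N$. There is a tensor $\xi$ such that
$d^H_\chi(A)$ is the sum of the numbers $\langle t\xi,\xi\rangle$ over the
cosets $tN$. We know very little about $\xi$: it depends on $\chi$, and it need
not factor over the blocks. In particular, the permanents of the blocks of $A$
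do not control these numbers.

\begin{example}\label{ex:bases}
Take orthonormal $e,f$ and let $A$ be the Gram matrix of
\[
e,\ f\ \Big|\ \tfrac1{\sqrt2}(e+f),\ \tfrac1{\sqrt2}(e-f).
\]
Then $\per A=3$. For $H=S_2\wr S_2$ and the trivial character, the coset
exchanging the two blocks contributes $|\per A_{12}|^2=0$. If the base group
acts by the sign instead, the contribution has modulus $|\det A_{12}|^2=1$.
\end{example}

Suppose that $t$ carries a block $I$ to a block $J$. Apply a positive operator
to the slots of $I$ in one copy of $\xi$, and its inverse to the slots of $J$
in the other. This does not change $\langle t\xi,\xi\rangle$. The squared norms
of the two new tensors are values of $d^N_\chi$, so by induction they are at
most permanents. Optimizing the operator gives a number $x_{IJ}$ which depends
neither on $N$ nor on $\chi$. The main estimate is
\[
\per A[I\cup J]\ \ge\ (1+k\,x_{IJ})\,\per A[I]\,\per A[J],\qquad |I|=|J|=k .
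\]
The excess on the right then pays for the cosets other than $N$.

\subsection{Earlier work}

See \cite{Wanless} for a survey. Lieb proved the case of the trivial character
of a Young subgroup \cite{Lieb}. For arbitrary $H$ the conjecture holds when
$n\le3$ by Bapat and Sunder \cite{BS}, and when $n=4$ by Zeng \cite{Zeng}. The
stronger permanent-on-top conjecture is false \cite{Shch}. For $H=S_n$, after
work of Pate \cite{Pate} and Li \cite{Li} among others, Sra gave a
computer-assisted proof in all degrees \cite{Sra}. His preprint announces a
companion paper on subgroups, which we have not seen. Zhang's proof of
Chollet's conjecture \cite{Zhang} covers $S_m$ acting diagonally on two orbits.

For the trivial character of $S_k\wr S_m$ the conjecture is Marcus's block
inequality. Tubbenhauer proved it for $m\le4$, for $m=5$ with $k\ge3$, and for
$k\ge2\log_2m$ \cite{Tu}. For that one character his ranges are wider than
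ours. We need the two-block identity, which \cite[Section~2]{Tu} derives with
webs and attributes to Neuberger and Pate. As in \cite[Section~3]{Tu}, we also
exploit that $k$ vectors span at most $k$ dimensions. The infimum defining
$x_{IJ}$ has the form of Alberti's formula for the fidelity \cite{Alberti},
restricted to tensor powers.

\subsection{Organization of the paper}

Section~\ref{sec:packets} proves the main estimate. Section~\ref{sec:cosets}
lifts dominance from a kernel whenever a certain weight of $K$ is at most one.
Section~\ref{sec:three} removes this condition for three blocks, and
Section~\ref{sec:weights} verifies it in the other cases. The theorems are
assembled in Section~\ref{sec:towers}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:main} do not depend on \cite{Sra} or \cite{Zhang}. The
classification of finite simple groups enters only through the constant $m_0$.

\section{Two packets and their capacity}\label{sec:packets}

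\subsection{Packets}

Write $a_{ij}=\langle v_i,v_j\rangle$ with $v_i$ in a complex Hilbert space $V$
of finite dimension at least three. Inner products are conjugate-linear on the
left. If some $v_i$ vanishes, so do $d^H_\chi(A)$ and $\per A$. We therefore
assume that all $v_i$ are nonzero.

\begin{definition}[Packet and density]
Let $I\subset[n]$ have $k$ elements, and let $P_k$ be the orthogonal projection
of $V^{\otimes k}$ onto the symmetric tensors. The \emph{packet} of $I$ is the
nonzero tensor $F_I=\sqrt{k!}\,P_k\bigotimes_{i\in I}v_i$. For an operator
$B\ge0$ on $V$ put
\[
p_I(B)=\langle F_I,B^{\otimes k}F_I\rangle
=\per\big(\langle v_i,Bv_j\rangle\big)_{i,j\in I},
\qquad p_I=p_I(1)=\per A[I],
\]
with $p_\varnothing=1$. The \emph{density} $\rho_I$ is the operator on $V$ with
\[
p_I\tr(\rho_IQ)=\sum_{s=1}^k\langle F_I,Q_{(s)}F_I\rangle
\quad\text{for all }Q\in\End V,
\]
where $Q_{(s)}$ acts by $Q$ on slot $s$.
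\end{definition}

The density is positive semidefinite of trace $k$. It is supported on the span
of the $v_i$ with $i\in I$, so $\rk\rho_I\le k$.

\begin{lemma}[Two-block gap]\label{lem:gap}
For disjoint $I,J$ we have $p_{I\cup J}\ge p_Ip_J\big(1+\tr(\rho_I\rho_J)\big)$.
\end{lemma}

\begin{proof}
We recall the argument, cf.\ \cite[Section~2]{Tu} and \cite[(2.3)]{Sra}. Put
$a=|I|$ and $b=|J|$. The permutations of $I\cup J$ sending exactly $r$ points
of $I$ into $J$ form one double coset of $S_a\times S_b$, of size
$a!\,b!\binom ar\binom br$. It contains the involution $s_r$ exchanging $r$
slots of $I$ with $r$ slots of $J$. Summing over each double coset gives
\[
p_{I\cup J}=\sum_r\binom ar\binom br
\big\langle s_r(F_I\otimes F_J),F_I\otimes F_J\big\rangle .
\]
The inner product is $\tr(\gamma_I\gamma_J)\ge0$, where $\gamma_I$ and
$\gamma_J$ are the partial traces of $F_IF_I^*$ and $F_JF_J^*$ onto $r$ slots.
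Keep the terms $r=0$ and $r=1$.
\end{proof}

In particular $p_{I\cup J}\ge p_Ip_J$, which is Lieb's inequality. Applying it
to the vectors $B^{1/2}v_i$ gives $p_{I\cup J}(B)\ge p_I(B)p_J(B)$.

\subsection{Changing the inner product}

For $0<\varepsilon\le1$, let $\tilde\rho_I$ be $\rho_I$ with its zero
eigenvalues replaced by $\varepsilon$. If $|I|=k\ge1$, its eigenvalues lie in
$(0,k]$. Also $\tilde\rho_I\to\rho_I$ as $\varepsilon\to0$.

\begin{lemma}[Taking roots]\label{lem:roots}
Let $|I|=k\ge1$. For every positive definite $Q$,
\[
p_I(Q^{1/k})\le\frac{p_I}{k}\tr(\rho_IQ).
\]
In particular $p_I(\tilde\rho_I^{\,-1/k})\le p_I$.
\end{lemma}

\begin{proof}
The operators $Q_{(s)}$ commute, so the inequality between the geometric and
arithmetic means gives $(Q^{1/k})^{\otimes k}\le\frac1k\sum_sQ_{(s)}$. Evaluate
on $F_I$. For the last claim use
$\tr(\rho_I\tilde\rho_I^{\,-1})=\rk\rho_I\le k$.
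\end{proof}

\begin{definition}[Capacity]
For disjoint $I,J$ of the same size $k$, put
\[
x_{IJ}=\inf_{B>0}\frac{p_I(B^{-1})\,p_J(B)}{p_I\,p_J}.
\]
\end{definition}

Replacing $B$ by $B^{-1}$ shows $x_{IJ}=x_{JI}$. Taking $B=1$ shows
$0\le x_{IJ}\le1$.

\begin{lemma}[Capacity and the gap]\label{lem:capacity}
We have $p_{I\cup J}\ge p_Ip_J(1+k\,x_{IJ})$.
\end{lemma}

\begin{proof}
Take $B=\tilde\rho_I^{\,1/k}$. By Lemma~\ref{lem:roots}, $p_I(B^{-1})\le p_I$
and $p_J(B)\le p_J\tr(\rho_J\tilde\rho_I)/k$. Letting $\varepsilon\to0$ gives
$k\,x_{IJ}\le\tr(\rho_I\rho_J)$. Now use Lemma~\ref{lem:gap}.
\end{proof}

\begin{example}
In Example~\ref{ex:bases} both blocks are orthonormal bases of one plane. A
positive semidefinite matrix has $\per\ge\det$, and the compressions of $B$ and
$B^{-1}$ to this plane have determinants with product at least one. Thus
$x_{IJ}=1$, and Lemma~\ref{lem:capacity} is the equality $3=1+2$.
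\end{example}

\section{One coset at a time}\label{sec:cosets}

\subsection{The symmetrized tensor}

Fix $H$ and $\chi$. For $L\le H$ write $d^L$ for the normalized matrix function
of $\chi|_L$. Let $\pi$ be a unitary representation of $H$ on $W$ with
character $\bar\chi$, and give $\End W$ the inner product
$\tr(X^*Y)/\chi(1)$. Then $H$ acts unitarily on $V^{\otimes n}\otimes\End W$:
the element $\sigma$ moves slot $i$ to slot $\sigma(i)$, and multiplies the
last factor by $\pi(\sigma)$ on the left. Put
\[
\Theta=v_1\otimes\dots\otimes v_n\otimes1,\qquad
\xi_L=|L|^{-1/2}\sum_{\sigma\in L}\sigma\Theta .
\]
Since $\langle\sigma\Theta,\Theta\rangle
=\chi(1)^{-1}\chi(\sigma)\prod_ia_{i,\sigma(i)}$, expanding the sums gives
\begin{equation}\label{eq:cosets}
d^L(A)=\|\xi_L\|^2,\qquad
d^H(A)=\sum_{tL\in H/L}\langle t\xi_L,\xi_L\rangle .
\end{equation}

\begin{lemma}[One operator on each part]\label{lem:filter}
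Suppose that $\chi|_L$ is dominated. Partition $[n]$ into $L$-invariant sets
$I_c$, and let $\mathbf B$ act by $B_c\ge0$ on every slot in $I_c$. Then
\[
\langle\xi_L,\mathbf B\xi_L\rangle\le\prod_cp_{I_c}(B_c).
\]
\end{lemma}

\begin{proof}
As $\mathbf B$ commutes with $L$, the left side is
$\sum_{\sigma\in L}\langle\sigma\Theta,\mathbf B\Theta\rangle=d^L(A')$. Here
$A'$ is the block diagonal matrix with blocks
$(\langle v_i,B_cv_j\rangle)_{i,j\in I_c}$. It is positive semidefinite, and
the right side is $\per A'$.
\end{proof}

\subsection{Lifting from the kernel}\label{sec:setting}

The following setting is used here and in Section~\ref{sec:three}. The group
$H$ permutes disjoint sets $\Delta_1,\dots,\Delta_m\subset[n]$ of size $k$, not
necessarily transitively. It induces $K\le S_m$ on them, with kernel $N$.
\emph{We assume that $\chi|_N$ is dominated.} Let $\Omega$ be the union of the
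$\Delta_b$. In subscripts write $b$ for $\Delta_b$, and put
\[
p_\out=p_{[n]\setminus\Omega},\qquad p_0=p_\out\,p_1\cdots p_m\le\per A .
\]

\begin{lemma}[Coset bound]\label{lem:coset}
If $t\in H$ induces $\sigma\in K$, then
\[
|\langle t\xi_N,\xi_N\rangle|\le
p_0\prod_{b:\,\sigma(b)\ne b}x_{b,\sigma(b)}^{1/2}.
\]
\end{lemma}

\begin{proof}
Choose $B_b>0$ for each $b$, with $B_b=1$ when $\sigma(b)=b$. Let $\mathbf B$
act by $B_b$ on the slots of $\Delta_b$ and trivially outside $\Omega$. Then
$\mathbf B'=t\mathbf Bt^{-1}$ acts by $B_b$ on the slots of
$\Delta_{\sigma(b)}$, and
\[
\langle t\xi_N,\xi_N\rangle
=\big\langle t\mathbf B^{-1/2}\xi_N,(\mathbf B')^{1/2}\xi_N\big\rangle .
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:filter} give
\[
|\langle t\xi_N,\xi_N\rangle|^2\le
p_\out^2\prod_{b=1}^mp_b(B_b^{-1})\,p_{\sigma(b)}(B_b).
\]
Take the infimum over each $B_b$ with $\sigma(b)\ne b$.
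\end{proof}

\begin{definition}[Weight]
For $\sigma\in S_m$, let $\nu(\sigma)$ be the sum of $\lfloor\ell/2\rfloor$
over the cycle lengths $\ell$ of $\sigma$. The \emph{weight} of $K\le S_m$ at
block size $k$ is
\[
w_k(K)=\sum_{1\ne\sigma\in K}\frac1{(k+1)^{\nu(\sigma)}-1}.
\]
\end{definition}

The weight does not increase when $k$ grows or when $K$ is replaced by a
subgroup.

\begin{proposition}[Lifting]\label{prop:lift}
We have $d^H(A)\le p_0+w_k(K)(\per A-p_0)$. In particular, $\chi$ is dominated
if $w_k(K)\le1$.
\end{proposition}

\begin{proof}
Let $t$ induce $\sigma\ne1$. Consider a cycle of $\sigma$ of length $\ell\ge2$,
and let $X\in[0,1]$ be the product of $x_{b,\sigma(b)}$ along it. Choose
$\lfloor\ell/2\rfloor$ pairwise disjoint edges $(b,\sigma(b))$ of the cycle.
The $\ell$ rotations of this choice use every edge $\lfloor\ell/2\rfloor$
times. For one of them the product of the capacities is therefore at least
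$X^{\lfloor\ell/2\rfloor/\ell}\ge X^{1/2}$.

Doing this for every cycle gives a set $M$ of $\nu(\sigma)$ disjoint pairs of
blocks. With $x_M=\prod_{e\in M}x_e$, Lemma~\ref{lem:coset} gives
$|\langle t\xi_N,\xi_N\rangle|\le p_0x_M$. On the other hand, Lieb's inequality
and Lemma~\ref{lem:capacity} give
\[
\per A\ge p_0\prod_{e\in M}(1+kx_e)
\ge p_0+p_0\big((k+1)^{\nu(\sigma)}-1\big)x_M,
\]
because every subproduct of $x_M$ is at least $x_M$. Hence
\[
|\langle t\xi_N,\xi_N\rangle|\le\frac{\per A-p_0}{(k+1)^{\nu(\sigma)}-1}.
\]
The trivial coset contributes at most $p_0$. Sum by \eqref{eq:cosets}.
\end{proof}

\begin{example}\label{ex:weights}
Listing the cycle types gives
\[
w_k(S_2)=\frac1k,\qquad w_k(A_3)=\frac2k,\qquad w_k(S_3)=\frac5k,\qquad
w_k(S_4)=\frac{14}k+\frac9{k^2+2k}.
\]
So dominance lifts across two blocks of any size, and across four blocks of
size at least $15$.
\end{example}

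\section{Three blocks}\label{sec:three}

For $K=S_3$ the weight exceeds one when $k\le4$. A single pair of blocks is
then not enough, and we also use the gap between that pair and the third block.

\subsection{Straightening a small block}

Let $\Delta\subset[n]$ have at most three points. Write $\xi_L^0$ for the
tensor $\xi_L$ formed after replacing the $v_i$, $i\in\Delta$, by orthonormal
vectors $e_i$. We use the theorem of Bapat and Sunder \cite{BS}: for a positive
semidefinite matrix $C$ of order $j\le3$, the largest eigenvalue of
$\big(\prod_ic_{\sigma(i),\tau(i)}\big)_{\sigma,\tau\in S_j}$ is $\per C$.

\begin{lemma}[Straightening]\label{lem:straight}
Let $\Delta$ be $L$-invariant with $|\Delta|\le3$. Let $D\ge0$ act on $V$, and
let $Y\ge0$ act on the slots outside $\Delta$. Then
\[
\big\langle\xi_L,(D^{\otimes\Delta}\otimes Y)\xi_L\big\rangle
\le p_\Delta(D)\,\langle\xi_L^0,Y\xi_L^0\rangle .
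\]
\end{lemma}

\begin{proof}
Choose $g\in\End V$ with $ge_i=D^{1/2}v_i$ for $i\in\Delta$. The left side is
$\|(g^{\otimes\Delta}\otimes Y^{1/2})\xi_L^0\|^2$. In the slots of $\Delta$,
the tensor $\xi_L^0$ lies in the span $E$ of the permutations of
$\bigotimes_{i\in\Delta}e_i$. These form an orthonormal basis of $E$. The Gram
matrix of their images under $g^{\otimes\Delta}$ is the matrix of Bapat and
Sunder for $C=(\langle v_i,Dv_j\rangle)_{i,j\in\Delta}$. So
$g^{\otimes\Delta}|_E$ has squared norm $p_\Delta(D)$.
\end{proof}

\subsection{Adding the third block}

\begin{proposition}[Three blocks]\label{prop:three}
In the setting of Section~\ref{sec:setting}, $\chi$ is dominated if $m\le3$.
\end{proposition}

\begin{proof}
By Example~\ref{ex:weights} we may assume that $m=3$, and that $k=1$ or
$K=S_3$.

\emph{The case $k=1$.} Apply Lemma~\ref{lem:straight} with $L=H$ and
$\Delta=\Omega$. Once the vectors in $\Omega$ are orthonormal, only the
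elements of $N$ contribute to $\|\xi_H^0\|^2$. By Lemma~\ref{lem:filter},
\[
d^H(A)\le p_\Omega\|\xi_N^0\|^2\le p_\Omega\,p_\out\le\per A .
\]

From now on $K=S_3$. Put $J=\Delta_1\cup\Delta_2$ and
$\tilde\rho=\tilde\rho_3$. Lemma~\ref{lem:gap} gives
\begin{equation}\label{eq:third}
\per A\ge p_\out\,p_3\,p_J\big(1+\tr(\rho_3\rho_J)\big).
\end{equation}

\emph{The cases $k=2,3$.} Let $L$ be the stabilizer of $\Delta_3$. It permutes
$\Delta_1,\Delta_2$ with kernel $N$, so $\chi|_L$ is dominated by
Proposition~\ref{prop:lift}. Its other two cosets are represented by elements
$t_1,t_2$ inducing the transpositions $(1\,3)$ and $(2\,3)$.

Let $R_b$ act by $\tilde\rho^{\,1/k}$ on every slot of $\Delta_b$. Conjugation
by $t_j$ inverts $S_j=R_jR_3^{-1}$. Hence
\[
|\langle t_j\xi_L,\xi_L\rangle|
=\big|\langle t_jS_j^{1/2}\xi_L,S_j^{1/2}\xi_L\rangle\big|
\le\langle\xi_L,S_j\xi_L\rangle .
\]
Straighten $\Delta_3$, using $p_3(\tilde\rho^{\,-1/k})\le p_3$. With
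\eqref{eq:cosets} this gives
\[
d^H(A)\le p_3\,\big\langle\xi_L^0,(1+R_1+R_2)\xi_L^0\big\rangle .
\]

Put $C=(1+2k\tilde\rho)^{1/(2k)}$. We claim that $1+R_1+R_2\le C^{\otimes J}$.
Both sides are diagonal on tensor products of eigenvectors of $\tilde\rho$.
Take such a product, with eigenvalue $\lambda_s$ in slot $s$, and let
$r_j\in(0,k]$ be the geometric mean of the $\lambda_s$ over $\Delta_j$. By
convexity of $u\mapsto\log(1+e^u)$ we have
$\prod_{s\in\Delta_j}(1+2k\lambda_s)^{1/k}\ge1+2kr_j$. Moreover
\[
(1+2kr_1)(1+2kr_2)-(1+r_1+r_2)^2
=\sum_{j=1}^2r_j(2k-2-r_j)+(4k^2-2)r_1r_2\ge0,
\]
since $r_j\le k\le2k-2$. This proves the claim.

Apply Lemma~\ref{lem:filter} to the straightened vectors, and then
Lemma~\ref{lem:roots} to $J$. We obtain
\[
d^H(A)\le p_\out\,p_3\,p_J(C)
\le p_\out\,p_3\,p_J\big(1+\tr(\tilde\rho\rho_J)\big).
\]
Let $\varepsilon\to0$ and compare with \eqref{eq:third}.

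\emph{The case $k\ge4$.} Number the blocks so that $x_{12}$ is the largest of
the three capacities. Lemma~\ref{lem:coset} gives
\[
d^H(A)\le p_0\big(1+x_{12}+x_{13}+x_{23}+2\sqrt{x_{12}x_{13}x_{23}}\big)
\le p_0(1+4x_{12}+x_{13}x_{23}).
\]
Put $B=\tilde\rho^{\,1/(2k)}$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:roots}, $p_3(B^{-1})^2\le p_3\,p_3(B^{-2})\le p_3^2$. The
definition of the capacity then gives $p_j(B)\ge p_jx_{j3}$ for $j=1,2$.
Lemma~\ref{lem:roots} for $J$ and Lieb's inequality yield
\[
p_J\tr(\tilde\rho\rho_J)\ge2k\,p_J(B)\ge2k\,p_1(B)p_2(B)
\ge2k\,p_1p_2\,x_{13}x_{23}.
\]
Let $\varepsilon\to0$, and insert this and $p_J\ge p_1p_2(1+kx_{12})$ in
\eqref{eq:third}. We get $\per A\ge p_0(1+kx_{12}+2k\,x_{13}x_{23})\ge d^H(A)$.
\end{proof}

\section{The weight of a primitive group}\label{sec:weights}

A permutation $\sigma$ moving $s$ points has $\nu(\sigma)\ge s/3$.

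\subsection{Large blocks}

\begin{lemma}\label{lem:large-k}
If $m\ge4$ and $k\ge m^3$, then $w_k(S_m)\le1$.
\end{lemma}

\begin{proof}
We have $(k+1)^\nu-1\ge k^\nu$ for $\nu\ge1$. There are at most $m^\ell/\ell$
cycles of length $\ell$, and a permutation is determined by its set of
nontrivial cycles. Hence
\[
\log\big(1+w_k(S_m)\big)
\le\sum_{\ell\ge2}\frac{m^\ell}{\ell\,k^{\lfloor\ell/2\rfloor}}
\le\sum_{j\ge1}\Big(\frac{m^{-j}}{2}+\frac{m^{1-j}}{3}\Big)
\le\frac16+\frac49<\log2 .\qedhere
\]
\end{proof}

\subsection{Large degree}

We need two facts about a primitive group $K\le S_m$ that is not a giant. By
Liebeck and Saxl \cite{LS}, each nontrivial element moves at least
$2(\sqrt m-1)$ points. By Mar\'oti \cite[Theorem~1.1]{Maroti}, if $m>24$ then
either $|K|<m^{1+\log_2m}$, or $K\le S_a\wr S_r$ in the product action, where
$S_a$ acts on $t$-subsets with $1\le t\le a/2$, $m=\binom at^r$, and $tr\ge2$.

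\begin{lemma}\label{lem:large-m}
There is $m_0\ge4$ such that $w_k(K)\le1$ for every $k\ge1$ and every primitive
group $K$ of degree $m\ge m_0$ that is not a giant.
\end{lemma}

\begin{proof}
An element moving $s$ points contributes at most $2^{1-s/3}$. We show that the
sum of these bounds tends to zero as $m\to\infty$. By the first fact this holds
whenever $\log|K|=o(\sqrt m)$. That covers Mar\'oti's first alternative. It
also covers the second when $tr\ge3$. Indeed, then $m\ge(a/3)^3$ and
$r\le\log_2m$, so $\log|K|\le ra\log a+r\log r=O(m^{1/3}\log^2m)$.

Two families remain, and in both $a\to\infty$. In $S_a$ acting on pairs, an
element moving $u$ letters moves at least $u(a-2)/2$ pairs. There are at most
$a^u$ such elements. In $S_a\wr S_2$ acting on an $a\times a$ grid, an element
of the base group moving $u$ of the $2a$ letters moves at least $ua/2$ cells.
There are at most $(2a)^u$ such elements. The other $(a!)^2$ elements fix at
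most $a$ cells each. In either family the weight is at most
\[
\sum_{u\ge2}(2a)^u\,2^{1-u(a-2)/6}+(a!)^2\,2^{1-(a^2-a)/3},
\]
which tends to zero.
\end{proof}

\subsection{Solvable groups}

A solvable primitive group $K$ has prime power degree $m=q^d$, with $q$ prime,
and consists of affine maps of $\mathbb F_q^d$. P\'alfy \cite{Palfy} and Wolf
\cite{Wolf} proved $|K|\le24^{-1/3}m^{3.244}$. In particular
$|K|\le\frac12m^{13/4}$.

\begin{lemma}\label{lem:solvable}
A solvable primitive group $K$ of degree $m$ has $w_k(K)\le1$ in each of the
following cases:
\[
k=1,\ m\ge101;\qquad k=2,\ m\ge51;\qquad k=3,\ m\ge37;\qquad k\ge101,\ m\ge4 .
\]
\end{lemma}

\begin{proof}
Let $1\ne\sigma\in K$. Its fixed set is empty or a proper affine subspace. So
$\sigma$ moves at least $2m/3$ points, unless $q=2$ and $\sigma$ fixes a
hyperplane pointwise. In that case $\sigma$ is an involution with
$\nu(\sigma)=m/4$. Thus always $\nu(\sigma)\ge2m/9$, and $w_k(K)\le1$ follows
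from $|K|\le(k+1)^{2m/9}$. It therefore suffices that
\[
f(k,m)=\tfrac{2m}9\log_2(k+1)+1-\tfrac{13}4\log_2m\ \ge\ 0 .
\]
The function $f$ increases in $k$, and it increases in $m$ once
$m\ln(k+1)\ge117/8$. This holds in all four ranges. At their corners,
$f(1,101)>1.8$, $f(2,51)>0.5$, $f(3,37)>0.5$ and $f(101,4)>0.4$.
\end{proof}

\section{Descending the towers}\label{sec:towers}

\subsection{From the orbits to the points}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m_0$ from Lemma~\ref{lem:large-m}. Consider all translates of the blocks
in the chosen towers. The \emph{children} of a translate of $\Gamma_i$ are the
translates of $\Gamma_{i-1}$ inside it. List the translates with more than one
point as $\Lambda_1,\dots,\Lambda_z$, in order of nonincreasing size. Put
$H_0=H$, and let $H_j$ consist of the elements of $H_{j-1}$ which stabilize
every child of $\Lambda_j$.

The set $\Lambda_j$ is an orbit or a child of an earlier member of the list.
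Thus $H_{j-1}$ stabilizes it and permutes its children with kernel $H_j$. If
$(K,m,k)$ is the corresponding level, the induced group is conjugate in $S_m$
to a subgroup of $K$. Hence dominance of $\chi|_{H_j}$ implies dominance of
$\chi|_{H_{j-1}}$. For $m\le3$ this is Proposition~\ref{prop:three}. Otherwise
it is Proposition~\ref{prop:lift}, with Lemma~\ref{lem:large-m} in case (b) and
Lemma~\ref{lem:large-k} in case (c).

The last group $H_z$ is trivial, and $\prod_ia_{ii}\le\per A$ by Lieb's
inequality.
\end{proof}

The same proof allows any level with $w_k(K)\le1$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Consider a level with $m\ge4$ in any tower. Both $k$ and $mk$ are sizes of
blocks. So $mk\ge101$, and $k\le3$ or $k\ge101$. None of $34,35,36$ is a prime
power. Hence Lemma~\ref{lem:solvable} applies to this level.

(ii) Put $M=\max(e,m_0)$ and $c(e)=M^3$. A level with $m\ge M$ is not a giant,
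since $K$ is a section of $H$. So it satisfies (b). At a level with
$4\le m<M$ we have $mk>M^3$. Then $k\ge4$, and therefore $k>M^3$. This is (c).

(iii) Let $(K,m,k)$ be the top level of a tower of the orbit. The kernel of the
action on its $m$ blocks is a proper subgroup of $H$, so it is dominated.
Therefore (b) and (c) both fail. Thus $k<m^3$ and $m^4>mk\ge m_0^4$. Hence
$m>m_0$, and $K$ is a giant.
\end{proof}

\subsection{Giants on the lowest level}

We use two further results. Zhang \cite{Zhang} proved that
$\per(C\circ\bar C)\le(\per C)^2$ for positive semidefinite $C$, where $\circ$
is the entrywise product. Sra \cite[Theorem~1.1]{Sra} proved that $S_m$ is
dominated in degree $m$. The latter preprint is marked as awaiting human
verification, and we need it only for nonlinear characters.

\begin{lemma}[Orbits carrying giants]\label{lem:giants}
Suppose that $H$ acts on each nontrivial orbit as a giant of degree at least
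five. Then its linear characters are dominated. The group $H$ is dominated if,
for each of these degrees $m$, the irreducible characters of $A_m$ which do not
extend to $S_m$ are dominated.
\end{lemma}

\begin{proof}
Rescale so that all $a_{ii}=1$, and let $\chi$ be irreducible. The derived
group $D$ of $H$ is a subdirect product of simple alternating groups. By
Scott's lemma \cite{Scott}, $D=\prod_sD_s$. Here the $D_s$ have disjoint
supports $\Omega_s$, and $D_s$ acts faithfully as an alternating group on every
$H$-orbit in $\Omega_s$.

Let $H_s$ be the group induced by $H$ on $\Omega_s$. An element of $H_s$ that
is trivial on one orbit centralizes $D_s$, so it is trivial on all of them.
Thus $H_s$ is faithful on each of its orbits, and $|H_s:D_s|\le2$. Every group
between $D$ and $\prod_sH_s$ is normal in $\prod_sH_s$.

Let $\bigotimes_s\theta_s$ be an irreducible constituent of $\chi|_D$. Let
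$J_s$ be the stabilizer of $\theta_s$ in $H_s$. Put $J=\prod_sJ_s$ and
$I=H\cap J$. Each $\theta_s$ extends to $J_s$, and $J/D$ is abelian. By the
theorems of Clifford and Gallagher \cite[Chapter~6]{Isaacs}, $\chi$ is induced
from the restriction to $I$ of an irreducible character $\psi$ of $J$. Extend
all functions by zero. Then $\chi/\chi(1)$ is the mean of the functions
$\lambda\psi^h/\psi(1)$, over $h\in H$ and the linear characters $\lambda$ of
$J/I$. Hence $d_\chi^H(A)$ is a mean of products
\[
\prod_sd^{J_s}_{\psi_s}(A[\Omega_s])
\]
with $\psi_s$ irreducible. The factors are nonnegative. By Lieb's inequality it
suffices to bound each by $\per A[\Omega_s]$.

Suppose that $\Omega_s$ contains two orbits, with principal submatrices
$C_1,C_2$. All entries of $A$ have modulus at most one, and $J_s$ is faithful
on both orbits. By the Cauchy--Schwarz inequality and Zhang's theorem, the
factor is at most
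\[
\per(C_1\circ\bar C_1)^{1/2}\per(C_2\circ\bar C_2)^{1/2}
\le\per C_1\per C_2\le\per A[\Omega_s].
\]

If $\Omega_s$ is a single orbit, then $J_s$ is $A_m$ or $S_m$. For linear
$\chi$ the $\theta_s$ are trivial. The factor is then the permanent, the
determinant, or their mean, and the bound is clear. In general use Sra's
theorem for $S_m$. A character of $A_m$ which extends to $S_m$ gives the mean
of the normalized functions of its two extensions. The other characters are
covered by the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giants}]
Run the proof of Theorem~\ref{thm:main}, omitting from the list those
$\Lambda_j$ whose level satisfies (d). Their children are points, so no other
step is affected. The descent ends at a subnormal subgroup $H^*$ of $H$, which
stabilizes each omitted block and fixes all other points. On an omitted block
it induces a subnormal subgroup of a giant of degree at least five. Such a
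subgroup is trivial or a giant. Apply Lemma~\ref{lem:giants} to $H^*$.
\end{proof}

\begin{example}[Wreath products]
Sra's theorem and Lieb's inequality show that the Young subgroup $S_k^m$ is
dominated. By Propositions~\ref{prop:lift} and~\ref{prop:three}, every
character of $S_k\wr K$ is therefore dominated when $m\le3$ or $w_k(K)\le1$.
No hypothesis on alternating groups is needed here. For the trivial character
of $S_k\wr S_3$ this is the three-block theorem of \cite{Tu}.
\end{example}

\section{The remaining levels}\label{sec:left}

Three things separate Theorem~\ref{thm:giants} from Lieb's conjecture. The
first is the finite set of levels with $4\le m<m_0$ and $k<m^3$ that satisfy
neither (d) nor $w_k(K)\le1$. The second is the family of characters of $A_m$
which do not extend to $S_m$. The third is the family of large giants acting on
blocks of size $2\le k<m^3$, which includes open cases of Marcus's inequality.
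Bounding each coset by its modulus cannot cover every level.

\begin{example}
Take three unit vectors in the real plane at angles $2\pi/3$, and let $H=S_3$
act on the three points. For unit vectors the capacity is the squared modulus
of the inner product, here $1/4$. The bounds of Lemma~\ref{lem:coset} sum to
$1+3/4+1/4=2$, while $\per A=1+3/4-1/4=3/2$. This is why the case $k=1$ of
Proposition~\ref{prop:three} needs the theorem of Bapat and Sunder.
\end{example}

\end{document}
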